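\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\pp}{\mathsf p}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\title{Necessary and sufficient conditions for virtual levels of positively projected massless Coulomb-Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every charge and every self-adjoint realisation of the massless Coulomb-Dirac operator on the half-line, in the plane or in space, we characterise the attractive potentials which give the positively projected operator finitely many negative eigenvalues at small coupling. We compute this number, also for potentials of variable sign. On the half-line we obtain a two-sided estimate of the number of negative eigenvalues, Cwikel-Lieb-Rozenblum bounds for all exponents with optimal logarithmic weights, and weak coupling asymptotics.
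\end{abstract}

\section{Introduction}

Morozov and M\"uller proved Cwikel-Lieb-Rozenblum (CLR) bounds for positively projected massless Coulomb-Dirac operators with subcritical charge \cite{MM2,MM3}. To explain the failure of such bounds at the critical charge, they studied in \cite{MM} the self-adjoint realisations $D=D^{\nu,\kappa}_\theta$ in $\mathsf L^2(\R_+,\C^2)$ of
\[
 d^{\nu,\kappa}:=\begin{pmatrix}-\nu/r&-\partial_r-\kappa/r\\ \partial_r-\kappa/r&-\nu/r\end{pmatrix},\qquad \beta:=\sqrt{\kappa^2-\nu^2}.
\]
Let $P$ be the positive spectral projector of $D$, and $N(V)$ the number of negative eigenvalues of $P(D-V)P$. Let $A$ be the real solution of $d^{\nu,\kappa}A=0$ which defines the boundary condition. The main result of \cite{MM}, Theorem 3, distinguishes three classes of parameters.
\begin{enumerate}
\item[I.] $A$ is bounded at infinity. Then there is a virtual level: $N(\alpha V)\geqslant1$ for all $\alpha>0$, provided $\int\langle A,VA\rangle>0$, $\int\langle A,|V|A\rangle<\infty$ and $\int\|V\|r^{2-2\re\beta}\dd r<\infty$.
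\item[II.] $|A|$ grows like $r^\beta$, $\beta>0$. Then $N(V)$ is bounded by a weighted integral of $\|V_+\|^q$ for $1<q<1+2\beta$.
\item[III.] $|A|$ grows like $\ln r$. Then, for bounded $V_+$, there is a bound containing $\ln^2r$ and $\ln^2(\e+2r\|V_+\|_\infty)$.
\end{enumerate}
All these conditions are only sufficient, and class I comes without an upper bound on $N(V)$. We replace them by necessary and sufficient conditions. We allow several channels coupled by the boundary condition, so that in two and three dimensions every realisation is covered.

Theorem \ref{t:two-sided} compares $N(V)$, $V\geqslant0$, from both sides with the counting functions of a relativistic Schr\"odinger operator and a Sturm-Liouville operator. Theorem \ref{t:virtual} determines when $N(\alpha V)$ is finite for small $\alpha$, and gives its value. In part I above, the moment condition on $V_+$ disappears. For $V_-$ it becomes a logarithmic growth condition with an optimal exponent. For scalar potentials no such condition is needed, and the borderline case $\int V|A|^2=0$ is included (Theorem \ref{t:one}). Theorem \ref{t:CLR} extends part II to all $q>1$, removes $\|V_+\|_\infty$ from part III, lowers the logarithms there to the optimal powers, and applies to class I as well. Theorem \ref{t:higher} treats two and three dimensions.

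We do not find sharp constants. For potentials of variable sign whose positive part alone produces infinitely many eigenvalues at every coupling, we only give sufficient conditions for binding.

The splitting into a local and a Sturm-Liouville part is familiar from planar Schr\"odinger operators \cite{Sol,BL,Shar}. Our formula for the number of weakly coupled eigenvalues has the form of Weidl's abstract result \cite{Weidl}, and Theorem \ref{t:one} is the analogue of Simon's theorem \cite{Simon}; see also \cite{FMV}. Logarithmic CLR bounds for fractional Laplacians in critical situations are proved in \cite{DFLNN,BFG}. For the upper bounds we use the double commutation transform \cite{Teschl,BEKT}. The main work lies in the lower bounds, where all test functions must belong to the range of the non-local projector $P$.

Section 2 contains the statements. Each later section proves one theorem.

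\section{Main results}

\subsection{Self-adjoint realisations on the half-line}

Fix $\nu,\kappa_1,\dots,\kappa_n\in\R$ and put $\beta_i:=\sqrt{\kappa_i^2-\nu^2}$. In $\mathsf L^2(\R_+,\C^{2n})$ consider
\[
 d:=\bigoplus_{i=1}^nd^{\nu,\kappa_i}=J\Big(\partial_r-\frac Kr\Big),\qquad J:=\bigoplus_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad K:=\bigoplus_i\begin{pmatrix}\kappa_i&\nu\\-\nu&-\kappa_i\end{pmatrix}.
\]
The eigenvalues of $K$ are $\pm\beta_i$. The \emph{zero modes}, i.e. the solutions of $da=0$, are $a(r)=r^Kx$. For any two of them $\langle a,J\tilde a\rangle$ does not depend on $r$. A zero mode is square integrable near zero exactly when $x\in S$, where $S$ is the spectral subspace of $K$ for $\{\re z>-1/2\}$.

Each channel is in the limit point case at infinity, and in the limit circle case at zero exactly when $\re\beta_i<1/2$ (\cite{Weidmann}, \cite[Theorem 1]{MM}). Hence the self-adjoint extensions $D$ of $d|_{\mathsf C_0^\infty}$ correspond to the $n$-dimensional spaces $L\subset\{r^Kx:x\in S\}$ on which $\langle a,J\tilde a\rangle$ vanishes identically. A core of $D$ is $\mathsf C_0^\infty+\chi_0L$, where $\chi_0$ is a smooth cut-off equal to one near zero. The space $L$ contains $r^Kx$ whenever $x$ is an eigenvector of $K$ with eigenvalue $\geqslant1/2$. We fix a scalar product on $L$, write $Y(r)a:=a(r)$, and set
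\[
 \cR:=\{a\in L: a\text{ is bounded on }(1,\infty)\}.
\]
For $n=1$ we have $L=\C A$, and $\cR\neq\{0\}$ exactly in class I.

Let $P:=P_{[0,\infty)}(D)$, $\fd[f]:=\||D|^{1/2}f\|^2$ and $\fQ:=P\fD(|D|^{1/2})$. For a measurable Hermitian matrix function $V$ put $V[f,g]:=\int\langle f,Vg\rangle\dd r$, $V[f]:=V[f,f]$ and $v:=\tr V_+$. The \emph{index} of a form is the supremum of the dimensions of subspaces on which it is negative definite. We define $N(V)$ as the index of $\fd-V$ on $\fQ$. For $V\geqslant0$ we allow $V[f]=\infty$. For other $V$ we always assume

\paragraph{Hypothesis H.} \emph{$|V|[f]<\infty$ for all $f\in\fQ$.}\smallskip

By the closed graph and KLMN theorems, $P(D-\alpha V)P$ is then self-adjoint for small $\alpha$, and $N(\alpha V)$ is the rank of its negative spectral projector.

\subsection{A two-sided estimate}

Let $\|u\|_s$ be the $\mathsf H^s(\R)$-norm of $t\mapsto u(\e^t)$, and let $N_{1/2}(v)$ be the index of $\|u\|_{1/2}^2-\int v|u|^2\dd r$ on $\mathsf C_0^\infty(\R_+)$. Thus $N_{1/2}(v)$ counts the negative eigenvalues of $(1-\partial_t^2)^{1/2}-\e^tv(\e^t)$.

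Let $\mathcal C$ consist of the Lipschitz functions $c:\R_+\to L$ which are constant near zero and vanish near infinity. Let $N_L(V)$ be the index on $\mathcal C$ of
\[
 \fs[c]-V[Yc],\qquad \fs[c]:=\int_0^\infty r|Y(r)c'(r)|^2\dd r.
\]
For $n=1$ this is the form of $-(r|A|^2c')'-\langle A,VA\rangle c$.

\begin{thm}\label{t:two-sided}
There is a constant $C$, depending only on $\nu,\kappa_1,\dots,\kappa_n$, such that for all $L$ and all $V\geqslant0$
\[
 C^{-1}\big(N_{1/2}(v/C)+N_L(V/C)\big)\leqslant N(V)\leqslant CN_{1/2}(Cv)+N_L(CV).
\]
\end{thm}

\subsection{Existence and multiplicity of virtual levels}

For $a\in L\setminus\{0\}$ define
\[
 \rho_a(r):=\begin{cases}\int_r^\infty s^{-1}|a(s)|^{-2}\dd s,&\text{if }r>1\text{ and }a\notin\cR;\\ 1+\big|\int_1^rs^{-1}|a(s)|^{-2}\dd s\big|,&\text{otherwise.}\end{cases}
\]
We call $V\geqslant0$ \emph{admissible} if, with a constant independent of the compact interval $I\subset\R_+$,
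\begin{equation}\label{K}
 \int_I\int_I\ln\frac{r+s}{|r-s|}\,v(r)v(s)\dd r\dd s\leqslant C\int_Iv\dd r<\infty,
\end{equation}
and if
\begin{equation}\label{M}
 \sup_{x>0}\ x\int_{\{\rho_a>x\}}\langle a,Va\rangle\dd r<\infty\qquad\text{for all }a\in L\setminus\{0\}.
\end{equation}
These conditions are of Kerman-Sawyer \cite{KS} and Muckenhoupt \cite{Muck} type, respectively. For $U\geqslant0$ and $a\in\cR$ we also need the growth condition
\begin{equation}\label{G}
 \int_0^R\min\{r,1\}^2|a|^2\tr U\dd r=O(\ln^2R)\qquad(R\to\infty).
\end{equation}
Finally, let
\begin{gather*}
 \cN(V):=\lim_{\alpha\to+0}N(\alpha V),\qquad \cR_V:=\{a\in\cR:|V|[a]<\infty\},\\
 \cR_V^0:=\{a\in\cR_V:V[a,f]=0\text{ for all }f\in\fQ\},
\end{gather*}
and let $n_-(V)$ be the index of $V[\cdot]$ on $\cR_V$. The limit exists by monotonicity.

\begin{thm}\label{t:virtual}
Assume Hypothesis H.
\begin{enumerate}
\item[\emph{I.}] If $V\geqslant0$, then $\cN(V)<\infty$ if and only if $V$ is admissible.
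\item[\emph{II.}] If $V_+$ is admissible and $U=V_-$ satisfies \eqref{G} for all $a\in\cR_V$, then
\[
 \cN(V)=\dim\cR_V-n_-(V)-\dim\cR_V^0 .
\]
For $V\geqslant0$ this equals $\dim\cR-\dim\{a\in\cR:Va=0\}$.
\item[\emph{III.}] If some $a\in\cR$ satisfies $V_-[a]<V_+[a]\leqslant\infty$ and \eqref{G} with $U=V_-$, then $\cN(V)\geqslant1$, whether or not $V_+$ is admissible.
\end{enumerate}
\end{thm}

Both subtle points in this statement are needed. At the end of Section 4 we show that II and III fail if $\ln^2R$ is replaced by $\ln^{2+\varepsilon}R$, and that $\cR_V^0$ can be larger than $\{a\in\cR_V:Va=0\}$.

Now let $n=1$ and let the parameters be in class I. Let $\Phi_\lambda$ solve $d\Phi_\lambda=\lambda\Phi_\lambda$ with $\Phi_\lambda=A+O(r^{1/2})$ at zero. By \cite[Theorem 2]{MM}, the map $f\mapsto\fm(\lambda)^{1/2}\int\langle\Phi_\lambda,f\rangle\dd r$ is unitary and diagonalises $D$, with an explicit density $\fm>0$. On $\R_+$ this density has one of two forms. If $\re\beta=0$, it is continuous and periodic in $\ln\lambda$, and we write $\overline\fm$ for its mean. If $0<\beta<1/2$, it equals $\fm(1)\lambda^{-2\beta}$.

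\begin{thm}\label{t:one}
Let $n=1$ and $\cR=\C A$, and assume Hypothesis H.
\begin{enumerate}
\item[a)] Let $V\neq0$ be scalar. If $V_-[A]<\infty$ and $V_-[A]\leqslant V_+[A]$, then $\cN(V)\geqslant1$. If $V_+$ is admissible, then $\cN(V)=1$ under this condition and $\cN(V)=0$ otherwise.
\item[b)] Let $V$ be matrix-valued, with $|V|$ admissible and $V[A]>0$. As $\alpha\to+0$, the only negative eigenvalue $-\tau_\alpha$ of $P(D-\alpha V)P$ satisfies
\[
 \ln\frac1{\tau_\alpha}\sim\frac1{\overline\fm\,\alpha V[A]}\quad(\re\beta=0),\qquad
 \tau_\alpha^{2\beta}\sim\frac{\pi\fm(1)}{\sin2\pi\beta}\,\alpha V[A]\quad(0<\beta<\tfrac12).
\]
\end{enumerate}
\end{thm}

\subsection{Estimates of Cwikel-Lieb-Rozenblum type}

Put $\ell:=1$ if all $\beta_i$ are positive, and $\ell(r):=1+|\ln r|$ otherwise. Put $\Gamma(V):=0$ if all $a\in L$ are bounded near zero, and $\Gamma(V):=\int_0^1\tr(Y^*V_+Y)\dd r$ otherwise.

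\begin{thm}\label{t:CLR}
For every $L$ and every $q>1$ there is a constant $C$ such that
\begin{align}
 N(V)&\leqslant\dim\cR+C\int_0^\infty v^qr^{q-1}\ell^{2q-1}\dd r+C\,\Gamma(V)^q,\label{CLRq}\\
 N(V)&\leqslant\dim\cR+C\int_0^\infty v\,\big(\ell+\ln(1+rv)\big)\dd r+C\,\Gamma(V).\label{CLR1}
\end{align}
Estimate \eqref{CLRq} fails for $q=1$, and $\ln(1+rv)$ cannot be replaced by a lower power of itself. For $n=1$ and $\re\beta=0$ the powers of $\ell$ cannot be lowered either.
\end{thm}

In classes II and III a dilation reduces $\theta$ to finitely many values, which gives constants independent of $\theta$. In class II, with $r_0:=|\cot\theta|^{1/(2\beta)}$, we get for all $q>1$
\[
 N(V)\leqslant C\int_0^\infty v^qr^{q-1}\dd r+C\Big(\int_0^{r_0}(r_0/r)^{2\beta}v\dd r\Big)^q .
\]
By H\"older's inequality this contains the bound of \cite{MM}. In class III, with $s:=\e^{\tan\theta}r$, we get
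\[
 N(V)\leqslant C\int_0^\infty v\,\big(1+\ln_+s+\ln_-^2s+\ln(1+rv)\big)\dd r .
\]

\subsection{Application to two- and three-dimensional operators}

Let $m\in\{2,3\}$ and $\nu\in\R$. Let $\mathbf D$ be any self-adjoint extension of $-\ii\boldsymbol\alpha\cdot\nabla-\nu/|x|$ defined on $\mathsf C_0^\infty(\R^m\setminus\{0\},\C^{2m-2})$. The partial wave expansion
\[
 f(r\omega)=r^{(1-m)/2}\sum_i\Omega_i(\omega)f_i(r),
\]
with bounded matrix functions $\Omega_i$, turns the differential expression into $\bigoplus_id^{\nu,\kappa_i}$. Here $|\kappa_i|\geqslant(m-1)/2$ and $|\kappa_i|\to\infty$ \cite{Thaller,MM}.

Choose $n$ such that $|\kappa_i|\geqslant2|\nu|+1$ for $i>n$. These \emph{high} channels are essentially self-adjoint. On the \emph{low} channels $i\leqslant n$ the operator $\mathbf D$ acts as one of the operators $D$ above, which may couple the channels.

For a matrix potential $Q$ on $\R^m$ let $V_Q(r):=\big(\int\Omega_i^*Q(r\omega)\Omega_j\dd\omega\big)_{i,j\leqslant n}$. We define $N(Q)$, $\cN(Q)$, $\cR_Q$, $\cR_Q^0$, $n_-(Q)$ and Hypothesis H as before, with $\mathbf D$ in place of $D$. We call $Q\geqslant0$ \emph{admissible} if $V_Q$ satisfies \eqref{M} and, uniformly over all cubes $B$,
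\begin{equation}\label{Km}
 \int_B\int_B\frac{\tr Q(x)\tr Q(y)}{|x-y|^{m-1}}\dd x\dd y\leqslant C\int_B\tr Q\dd x<\infty .
\end{equation}

\begin{thm}\label{t:higher}\
\begin{enumerate}
\item Theorem \ref{t:virtual} holds for $\mathbf D$ and $Q$, with \eqref{G} imposed on $U=V_{Q_-}$.
\item $\displaystyle N(Q)\leqslant\dim\cR+C\int_{\R^m}(\tr Q_+)^m\ell(|x|)^{2m-1}\dd x+C\,\Gamma(V_{Q_+})^m$.
\item $\dim\cR\geqslant\#\{i:|\kappa_i|<|\nu|\}$. In particular, for $|\nu|>(m-1)/2$ every realisation has a virtual level.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{t:two-sided}}

In this section constants depend only on $\nu$ and the $\kappa_i$. A dilation transforms $D$ into a multiple of another realisation, so all estimates may be rescaled.

Let $\Pi$ be the Riesz projector of $K$ for the eigenvalues $\geqslant1/2$. For some $b\in[0,1/2)$ and all $x\leqslant1$ we have
\begin{equation}\label{growth}
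 \|x^K|_S\|+\|x^{-K}(1-\Pi)\|\leqslant Cx^{-b},\qquad\|x^K\Pi\|\leqslant C.
\end{equation}
Let $H$ be the Dirichlet Laplacian on $\R_+$. The kernel of $H^{-1/2}$ is $\pi^{-1}\ln\frac{r+s}{|r-s|}$. In the variable $t=\ln r$ it is a convolution kernel with symbol $\xi^{-1}\tanh(\pi\xi/2)$. Hence $\|H^{1/4}u\|\asymp\|u\|_{1/2}$.

We use the Heinz-Kato inequality: if $X$ is a contraction, $B_1,B_2\geqslant0$ are self-adjoint and $\|B_2Xf\|\leqslant C\|B_1f\|$ on $\fD(B_1)$, then $\|B_2^{1/2}Xf\|^2\leqslant C\|B_1^{1/2}f\|^2$. Hardy's inequality gives $\|Du\|\leqslant C\|u'\|$ on $\mathsf H^1_0\subset\fD(D)$. Therefore
\begin{equation}\label{easy}
 \fd[u]\leqslant C\|u\|_{1/2}^2,\qquad u\in\fD(H^{1/4}).
\end{equation}

\begin{lem}\label{l:dec}
Every $f\in\fD(|D|^{1/2})$ has a decomposition $f=w+Yc$, linear in $f$, such that $c$ is locally absolutely continuous, $Yc\to0$ at infinity and
\[
 \|w\|_{1/2}^2+\fs[c]\leqslant C\fd[f],\qquad\|w\|\leqslant\|f\|,\qquad|Yc'|\leqslant C|w|/r .
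\]
If $f\in\fD(D)$, then also $\|w/r\|\leqslant C\|Df\|$ and $|w'|\leqslant|Df|+C|w|/r$.
\end{lem}

\begin{proof}
Let $c(r)$ be the orthogonal projection of $f$ onto $L$ in $\mathsf L^2(0,r)$:
\[
 c(r):=G(r)^{-1}\int_0^rY^*f\dd s,\qquad G(r):=\int_0^rY^*Y\dd s,\qquad w:=f-Yc .
\]
(The map $f\mapsto w$ is a matrix version of the double commutation transform.) By \eqref{growth}, $G(r)\asymp rY(r)^*Y(r)$. Differentiation gives $Gc'=Y^*w$ and $\langle c,Gc\rangle'=|f|^2-|w|^2$. Since $0\leqslant\langle c,Gc\rangle\leqslant\int_0^r|f|^2$, we obtain
\begin{equation}\label{c bounds}
 \|w\|\leqslant\|f\|,\qquad|Yc|^2\leqslant\frac Cr\int_0^r|f|^2\dd s,\qquad|Yc'|\leqslant\frac Cr|w| .
\end{equation}

Let $f$ belong to the core, with $f=a_0\in L$ near zero. Then $f(r)=a_0(r)-\int_0^r(r/s)^KJDf\dd s$. For $R>0$ the function $a(r):=a_0(r)-\int_0^R(r/s)^K\Pi JDf\dd s$ belongs to $L$. By \eqref{growth},
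\[
 \sup_{(0,R]}|f-a|\leqslant C\int_0^R(R/s)^b|Df|\dd s .
\]
Replacing $f$ by $f-a$ does not change $w$. So by \eqref{c bounds} the right hand side also bounds $|w(R)|$. As $b<1/2$, Hardy's inequality yields $\|w/r\|\leqslant C\|Df\|$. From $dw=Df-JYc'$ we get the bound on $|w'|$, and $w$ vanishes near zero. Thus $\|H^{1/2}w\|\leqslant C\|Df\|$.

These estimates extend to $\fD(D)$ by closure. The Heinz-Kato inequality gives $\|w\|_{1/2}^2\leqslant C\fd[f]$. Finally, $\fs[c]\leqslant C\|w\|_0^2$ by \eqref{c bounds}.
\end{proof}

The next lemma provides a cut-off which produces only positive energies.

\begin{lem}\label{l:cutoff}
There is a smooth $\Psi:[0,\infty)\to\mathrm{Hom}(S,\C^{2n})$ such that $\Psi(0)$ is the inclusion, $\Psi$ and $\Psi'$ decay rapidly, and $\Psi(\cdot/s)a\in\ran P_{[1/s,2/s]}(D)$ for all $a\in L$ and $s>0$. For $c\in\mathcal C$ the function
\[
 f_c(r):=-\int_0^\infty\Psi(r/s)Y(r)c'(s)\dd s
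\]
belongs to $\fQ$ and satisfies $\fd[f_c]+\|f_c-Yc\|_1^2\leqslant C\fs[c]$.
\end{lem}

\begin{proof}
We solve $xE'=[K,E]-xJE$ by a power series $E=\sum_kE_kx^k$ with values in $\mathrm{Hom}(S,\C^{2n})$, where $E_0$ is the inclusion. This can be done channel by channel. The map $X\mapsto kX-[K,X]$ has its eigenvalues among $k$, $k\pm2\beta_i$, and $k-2\beta_i$ occurs only if $\re\beta_i<1/2$. So it is invertible for $k\geqslant1$ with inverse $O(1/k)$, and $E$ is entire. As $J^*=-J$, Gronwall's lemma shows that $E$ is polynomially bounded on $\R_+$. For $a\in L$ the function $E(\lambda\cdot)a$ solves $df=\lambda f$.

For $\eta\in\mathsf C_0^\infty((1,2))$ put $\Psi_\eta(x):=\int\eta(\lambda)E(\lambda x)\dd\lambda$. The differential equation and an integration by parts give
\[
 \Psi_\eta=-x^{-1}J\big(\Psi_{\eta'}+[K,\Psi_{\eta/\lambda}]\big),\qquad\Psi_\eta'=x^{-1}[K,\Psi_\eta]-J\Psi_{\lambda\eta}.
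\]
By iteration, $\Psi_\eta$ and $\Psi_\eta'$ decay faster than any given power, with bounds involving finitely many derivatives of $\eta$. Moreover, $\Psi_\eta a-(\int\eta)\chi_0a\in\mathsf H^1_0$ by \eqref{growth}. Hence $\Psi_\eta a\in\fD(D)$ and $D\Psi_\eta a=\Psi_{\lambda\eta}a$. It follows that $\|(D-3/2)^k\Psi_\eta a\|=O(k^C2^{-k})$, so $\Psi_\eta a$ has spectral support in $[1,2]$. We take $\Psi:=\Psi_\eta$ with $\int\eta=1$ and rescale.

We have $\|\Psi(\cdot/s)a\|\leqslant Cs^{1/2}|a(s)|$. The spectral supports belonging to $s$ and $s'$ are disjoint unless $1/2\leqslant s/s'\leqslant2$. Schur's test therefore gives $\fd[f_c]\leqslant C\fs[c]$. Finally,
\begin{equation}\label{z}
 (f_c-Yc)(r)=-\int_0^\infty\big(\Psi(r/s)-\one_{r<s}\big)(r/s)^K\,sY(s)c'(s)\,\frac{\mathrm ds}s .
\end{equation}
In logarithmic variables this is a convolution with an integrable kernel of bounded variation. Such a convolution maps $\mathsf L^2(\R)$ boundedly into $\mathsf H^1(\R)$.
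\end{proof}

Fix $\chi\in\mathsf C_0^\infty((1/2,4))$, real and equal to one on $[1,2]$.

\begin{lem}\label{l:high}
Let $T\geqslant1$, and let $e$ be a unit vector with $Je=\mp\ii e$. Let $\phi\in\mathsf H^1(\R)$ have Fourier support in $\pm[T,\infty)$. Then $h:=(1-P)\chi\phi e$ satisfies
\[
 \|h\|\leqslant C\|\phi\|/T,\qquad\|Dh\|_{\mathsf L^2(R,\infty)}\leqslant C\|\phi\|/(1+R)\quad(R\geqslant0).
\]
\end{lem}

\begin{proof}
Let $\phi_y:=\e^{-y|\partial_r|}\phi$ and $\vartheta:=d(\chi e)\in\mathsf C_0^\infty$. Then $(\partial_y+D)\chi\phi_ye=\phi_y\vartheta$, and so
\[
 h=-\int_0^\infty\e^{yD}(1-P)\phi_y\vartheta\dd y .
\]
As $\|\phi_y\|\leqslant\e^{-Ty}\|\phi\|$, the first bound follows. For $g\in\fD(D)$ the Schwarz inequality and \eqref{easy} give
\[
 |\langle Dg,h\rangle|^2\leqslant\int_0^\infty\fd[\e^{-y|D|}g]\dd y\int_0^\infty\fd[\phi_y\vartheta]\dd y\leqslant C\|g\|^2\|\phi\|^2 .
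\]
Thus $\|Dh\|\leqslant C\|\phi\|$.

Now let $R\geqslant8$. We have $\lambda\e^{y\lambda}\one_{\lambda<0}=\int k_y(t)\e^{\ii t\lambda}\dd t$ with $|k_y(t)|\leqslant t^{-2}$. Since $\|J\|=1$, the usual energy estimate shows that $\e^{\ii tD}\phi_y\vartheta$ vanishes for $r>4+|t|$. Hence $\|D\e^{yD}(1-P)\phi_y\vartheta\|_{\mathsf L^2(R,\infty)}\leqslant C\|\phi_y\|/R$. It remains to integrate in $y$.
\end{proof}

For $k\in\mathbb N$ let $N_{1,k}(v)$ be the index of $\int(r|u'|^2+k^2|u|^2/r-v|u|^2)\dd r$.

\begin{lem}\label{l:scalar}
Let $v\geqslant0$ and $\mu_j:=\int_{\e^j}^{\e^{j+1}}v\dd r$. Then
\[
 N_{1,k}(v)\leqslant\sum_{j\in\mathbb Z}\lfloor4\mu_j/k\rfloor,\qquad\sum_{j\in\mathbb Z}\lfloor\mu_j/20\rfloor\leqslant N_{1/2}(v).
\]
\end{lem}

\begin{proof}
We work in the variable $t=\ln r$, with the weight $\tilde v:=rv$. Let $k=1$. On a unit interval $\sup|u|^2\leqslant2\|u\|_{\mathsf H^1}^2$, so an interval with $\mu_j\leqslant1/2$ requires no condition on $u$. Any other interval is split into at most $\lfloor4\mu_j\rfloor$ pieces of mass $\leqslant1/2$, and we require $u$ to vanish at one point of each piece. The form is then non-negative. For general $k$ we rescale $t$.

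For the second bound we adapt an idea of \cite{HPS}. We may assume that $\tilde v$ is bounded with compact support. Choose $\sum_j\lfloor\mu_j/20\rfloor$ disjoint intervals $I_l$ of length $\leqslant1$ and mass $20$. For a coefficient vector $x\neq0$ put
\[
 \Theta_l(t):=\frac\pi{10}\int_{-\infty}^t\tilde v\one_{I_l},\qquad u:=\sum_lx_l(\e^{\ii\Theta_l}-1),\qquad z:=\frac\pi{10}\sum_lx_l\one_{I_l}\e^{\ii\Theta_l}.
\]
With $p:=-\ii\partial_t$ we have $pu=\tilde vz$. Let $\psi:=(1+p^2)^{-1/2}pu$. Then
\[
 \|\psi\|_{\mathsf H^{1/2}}^2\geqslant\langle u,(p-1)u\rangle\geqslant(2\pi-4)|x|^2>\tfrac{\pi^2}5|x|^2=\int\tilde v|z|^2 .
\]
Also $\|\psi\|_{\mathsf H^{1/2}}^2=\int\tilde v\,\overline\psi z$. The Schwarz inequality now gives $\|\psi\|_{\mathsf H^{1/2}}^2<\int\tilde v|\psi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two-sided}]
By monotone convergence and the compactness of finite-dimensional spheres, each index is the supremum of its values over truncations of $V$. So we may assume that $V$ is bounded with compact support in $\R_+$. Then $N_{1/2}(v)<\infty$. Moreover, $N_L$ does not change if we admit all $c$ with $\fs[c]<\infty$ and $Yc\to0$ at infinity, as one sees by freezing $c$ near zero and cutting it off on $(R,2R)$. We use repeatedly that a finite form of index $l$ is non-negative on a subspace of codimension $l$.

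By Lemma \ref{l:dec}, $V[f]\leqslant2V[Yc]+2\int v|w|^2$. This is at most $\fd[f]$ under $N_L(CV)+2nN_{1/2}(Cv)$ linear conditions, which proves the upper bound. In the same way, Lemma \ref{l:cutoff} gives
\begin{equation}\label{NL}
 N_L(V)\leqslant N(CV)+2nN_{1,1}(Cv).
\end{equation}

It remains to bound $N_{1/2}(v)$, for which real test functions $\psi\in\mathsf C_0^\infty(\R_+)$ suffice. Let $k\in\mathbb N$ and $T:=k^2$. Let $\phi_j$ be $\e^{\ii Tr}$ times the positive frequency part of $\chi(r)\psi(2^jr)$. Then
\begin{gather*}
 |\psi(2^jr)|\leqslant2|\phi_j(r)|\quad\text{on }[1,2],\\
 \sum_j\|\phi_j\|^2\leqslant C\|\psi\|_{1/2}^2,\qquad\sum_j\|\phi_j\|_{\mathsf H^{1/2}}^2\leqslant C_k\|\psi\|_{1/2}^2 .
\end{gather*}
Let $e$ run through an orthonormal eigenbasis of $J$. Put $\phi_j^e:=\phi_j$ if $Je=-\ii e$, and $\phi_j^e:=\overline{\phi_j}$ otherwise. Summing $u_j:=(\chi\phi^e_j)(2^{-j}\cdot)e$ over even $j$ and over odd $j$, we obtain $4n$ functions $u$. They depend real-linearly on $\psi$, and
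\begin{equation}\label{psi u}
 \int v\psi^2\dd r\leqslant4\sum_uV[u].
\end{equation}

Fix one such $u$. By \eqref{easy}, $\fd[Pu]\leqslant C_k\|\psi\|_{1/2}^2$. Write $h:=(1-P)u=\sum h_j$ with $h_j:=(1-P)u_j$. After rescaling, Lemma \ref{l:high} gives
\begin{align*}
 |\langle|D|h_j,h_l\rangle|&\leqslant\min\big\{\|Dh_j\|\|h_l\|,\|h_j\|\|Dh_l\|\big\}\leqslant CT^{-1}2^{-|j-l|/2}\|\phi_j\|\|\phi_l\|,\\
 \|r^{1/2}Dh_j\|_{\mathsf L^2(2^l,2^{l+1})}&\leqslant C2^{-|j-l|/2}\|\phi_j\| .
\end{align*}
Hence $T\fd[h]+\|r^{1/2}Dh\|^2\leqslant C\|\psi\|_{1/2}^2$. Decomposing $h=w+Yc$ by Lemma \ref{l:dec}, we get
\[
 k^2\fs[c]+\int\big(r|w'|^2+k^2|w|^2/r\big)\dd r\leqslant C\|\psi\|_{1/2}^2,
\]
where $C$ does not depend on $k$.

Insert $u=Pu+Yc+w$ into \eqref{psi u}, and count each complex condition as two real ones. This gives
\[
 N_{1/2}(v)\leqslant8n\big(N(C_kV)+N_L(CV/k^2)+2nN_{1,k}(Cv)\big).
\]
By \eqref{NL} and Lemma \ref{l:scalar}, the right hand side is at most $16nN(C_kV)+C\sum_j\lfloor C\mu_j/k\rfloor$. Since $\lfloor x/l\rfloor\leqslant\lfloor x\rfloor/l$ for $l\in\mathbb N$, Lemma \ref{l:scalar} bounds the last term by $N_{1/2}(v)/2$ once $k$ is large. Thus $N_{1/2}(v)\leqslant32nN(CV)$. Finally, $N_{1,1}(v)\leqslant N_{1/2}(80v)$, so \eqref{NL} yields $N_L(V)\leqslant CN(CV)$.
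\end{proof}

\section{Proof of Theorem \ref{t:virtual}}

From now on constants may depend on $L$.

\begin{lem}\label{l:basis}
Let $I=(0,1)$ or $I=(1,\infty)$. For every $a\in L\setminus\{0\}$ the function $|a|$ is comparable on $I$ to a power $r^\sigma$ or to $1+|\ln r|$. If all $\beta_i>0$, only powers with $\sigma\neq0$ occur. Moreover, $L$ has a basis $(a_i)$, depending on $I$, such that
\[
 \sum_i|x_i|^2|a_i(r)|^2\leqslant C\Big|\sum_ix_ia_i(r)\Big|^2\qquad(r\in I,\ x\in\C^n).
\]
\end{lem}

\begin{proof}
We treat $I=(1,\infty)$; the other case is symmetric. Let $Z$ be the part of $K$ in the channels with $\beta_i=0$. Then $Z^2=0$, and $K-Z$ is diagonalisable and vanishes in these channels. Let $\Pi_\sigma$ be the Riesz projector of $K$ for $\{\re z=\sigma\}$. Then $|r^Kx|\asymp|X(r)x|$, where $X(r):=\sum_\sigma r^\sigma\Pi_\sigma+Z\ln r$. So $r^Kx$ has an order of growth $r^\sigma$ or $\ln r$, with leading coefficient $\Pi_\sigma x$ or $Zx$, respectively.

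Choose a basis of $L$ adapted to the filtration by order of growth. It suffices to show that its leading coefficients are linearly independent. For vectors of equal order this holds by construction. Different values of $\sigma$ belong to different spectral subspaces. Hence a dependence would give a bounded $r^Kx\in L$ and an $r^Ky\in L$ of order $\ln r$ with $\Pi_0x=Zy\neq0$. Then $r^Kx=Zy+O(r^{-\varepsilon})$, and $Zy$ is a constant zero mode. Consequently
\[
 0=\lim_{r\to\infty}\langle r^Ky,Jr^Kx\rangle=\langle y,JZy\rangle .
\]
The blocks of $JZ$ have the eigenvalues $0$ and $2\nu$, so $JZ$ is semidefinite. Thus $Zy=0$, a contradiction.
\end{proof}

The bounded members of the basis for $(1,\infty)$ span $\cR$. Let $\pp c\in\cR$ be the component of $c(1)$ along them. For $U\geqslant0$, each of the two intervals $I$, each vector $a$ of the corresponding basis and each $k\in\mathbb Z$, put
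\[
 \gamma_{I,a,k}:=\int_{\{r\in I:\ \e^k<\rho_a\leqslant\e^{k+1}\}}\rho_a\langle a,Ua\rangle\dd r .
\]

\begin{lem}\label{l:string}
If $\fs[c]<\infty$ and $Yc\to0$ at infinity, then $U[Y(c-\pp c)]\leqslant C\fs[c]\sup\gamma_{I,a,k}$. Furthermore,
\[
 N_L(U)\leqslant\dim\cR+\sum_{I,a,k}\lfloor C\gamma_{I,a,k}\rfloor .
\]
\end{lem}

\begin{proof}
On $I$ write $c-\pp c=\sum\phi_ia_i$. By Lemma \ref{l:basis}, $\sum_i\int_Ir|a_i|^2|\phi_i'|^2\dd r\leqslant C\fs[c]$. In the variable $x=\rho_{a_i}(r)$ the $i$th integral is $\int|\partial_x\phi_i|^2\dd x$.

On $(1,\infty)$ we have $\phi_i(1)=0$ if $a_i\in\cR$, and $\phi_i(\infty)=0$ otherwise. This implies $|c(1)-\pp c|^2\leqslant C\fs[c]$, which also bounds the values $\phi_i(1)$ for $I=(0,1)$. Hence every $\phi_i$ extends to $x\in[0,\infty)$ with $\phi_i|_{x=0}=0$ and $\int|\partial_x\phi_i|^2\dd x\leqslant C\fs[c]$. We extend it linearly below the range of $\rho_{a_i}$ and by a constant above it.

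The functions $u_i:=x^{-1/2}\phi_i$ satisfy $\|u_i\|_1^2\leqslant C\fs[c]$ by Hardy's inequality, and
\[
 U[Y(c-\pp c)]\leqslant n\sum_{I,i}\int_I\rho_{a_i}\langle a_i,Ua_i\rangle\,|u_i(\rho_{a_i})|^2\dd r .
\]
The first claim follows from the Sobolev inequality on unit intervals in $\ln x$. For the second we impose $\pp c=0$ and apply Lemma \ref{l:scalar}.
\end{proof}

We now use the theorem of Kerman and Sawyer \cite{KS}. Let $k\geqslant0$ be a radial, non-increasing, locally integrable function which is square integrable at infinity, and let $u\geqslant0$. Then $\int|k*g|^2u\leqslant C\|g\|^2$ holds for all $g$ if and only if $\|k*(\one_Bu)\|^2\leqslant C'\int_Bu<\infty$ for all cubes $B$. The best constants are comparable.

We apply this to the Bessel kernel of order $1/2$ on $\R$, whose convolution square is at most $C\ln\coth(|t|/2)$. It shows that \eqref{K} implies
\begin{equation}\label{trace}
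 \int v|u|^2\dd r\leqslant C\|u\|_{1/2}^2 .
\end{equation}
Conversely, the dual form of \eqref{trace} gives $\|H^{-1/4}\one_Iv\|^2\leqslant C\int_Iv$, which is \eqref{K}. Note that \eqref{trace} implies $\sup_j\mu_j<\infty$. So every admissible $U$ satisfies \eqref{G} for all $a\in\cR$.

For $f=w+Yc$ as in Lemma \ref{l:dec} put $\pp f:=\pp c$. Condition \eqref{M} bounds the numbers $\gamma_{I,a,k}$. By Lemmata \ref{l:dec} and \ref{l:string}, every admissible $U$ therefore satisfies
\begin{equation}\label{key}
 U[f-\pp f]\leqslant C_U\,\fd[f],\qquad f\in\fD(|D|^{1/2}).
\end{equation}
By \eqref{M}, such a $U$ is also finite on $\cR$.

\begin{proof}[Proof of Theorem \ref{t:virtual}, part \emph{I}]
If $V$ is admissible, then \eqref{key} gives $\cN(V)\leqslant\dim\cR$. For the converse we use the following observation.

$(*)$ Let $X$ be a pre-Hilbert space of functions in which convergence implies local convergence in measure. Let $U\geqslant0$ be finite on $X$, and let $\|\cdot\|_X^2-\alpha U$ have finite index for some $\alpha>0$. Then $U$ is bounded on $X$.

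Indeed, $U$ is bounded on a subspace of finite codimension. By Fatou's lemma it is bounded on the closure of this subspace, and the closure has a finite-dimensional complement.

Let $\cN(V)<\infty$. By Theorem \ref{t:two-sided}, $N_{1/2}(\alpha v)$ and $N_L(\alpha V)$ are finite for some $\alpha>0$. Lemma \ref{l:scalar} gives $\sup_j\mu_j<\infty$. Then $(*)$ gives \eqref{trace} and hence \eqref{K}.

Let $a\in L\setminus\{0\}$. We have $\Psi a\in\fQ$ and $|\Psi a-a|\leqslant Cr^{1/2}$ on $(0,1)$. So Hypothesis H and $\sup_j\mu_j<\infty$ imply $\int_0^1\langle a,Va\rangle\dd r<\infty$. Now $(*)$ gives
\[
 V[\phi a]\leqslant C\big(\fs[\phi a]+|\phi(1)|^2\big)\qquad\text{for scalar $\phi$ with }\phi a\in\mathcal C .
\]
Take $\phi=\min\{\rho_a,x\}$ on one of the two intervals $I$, and cut it off as follows.
\begin{itemize}
\item For $I=(0,1)$ and $x\geqslant1$, freeze $\phi$ near zero and continue it by a fixed cut-off for $r>1$.
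\item For $I=(1,\infty)$, continue $\phi$ by a constant to $(0,1)$. If $a\in\cR$, take $x\geqslant1$ and cut $\phi$ off far out, linearly in $\rho_a$; this costs arbitrarily little because $\rho_a\to\infty$. If $a\notin\cR$, take $x\leqslant\sup_I\rho_a$ and use $(\phi-\varepsilon)_+$ with $\varepsilon\to0$.
\end{itemize}
In each case we obtain $x^2\int_{I\cap\{\rho_a>x\}}\langle a,Va\rangle\dd r\leqslant Cx$. The remaining values of $x$ are then covered as well, and \eqref{M} follows.
\end{proof}

\begin{lem}\label{l:approx}
Let $a\in\cR$ and $U\geqslant0$ satisfy $U[a]<\infty$ and \eqref{G}. Then there are $f_k\in\fQ$ with $\fd[f_k]+U[f_k-a]\to0$.
\end{lem}

\begin{proof}
For $T\geqslant1$ let $c_T:=\min\{1,(2-T^{-1}\ln r)_+\}\,a$. Then $\fd[f_{c_T}]\leqslant C\fs[c_T]\leqslant C/T$ and $U[Yc_T-a]\to0$. By \eqref{z}, the difference $z_T:=f_{c_T}-Yc_T$ obeys
\[
 |z_T(r)|\leqslant CT^{-1}|a(r)|\min\{r,1,\e^{2T}/r\}.
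\]
Hence $z_T\to0$ pointwise, and \eqref{G} gives $U[z_T]\leqslant CT^{-2}\sum_{l\geqslant0}\e^{-2l}(2T+l+1)^2\leqslant C$. Thus $U^{1/2}z_T\to0$ weakly in $\mathsf L^2$. By Mazur's lemma we can take for $f_k$ suitable convex combinations of the $f_{c_T}$ with $T\geqslant k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:virtual}, parts \emph{II} and \emph{III}]
For part III, choose a bounded, compactly supported truncation $W$ of $V_+$ with $W[a]>V_-[a]$. Lemma \ref{l:approx} with $U=W+V_-$ gives $\fd[f_k]\to0$ and $\liminf V[f_k]>0$, which proves the claim.

We turn to part II. By \eqref{growth}, no $a\in L\setminus\{0\}$ is square integrable. So we can extend $\fd$ and $\pp$ to $\mathfrak X:=\fQ\dotplus\cR_V$ by $\fd[f+a]:=\fd[f]$ and $\pp(f+a):=\pp f+a$. Inequality \eqref{key} remains true on $\mathfrak X$.

Lemma \ref{l:approx} with $U=|V|$ shows two things: $N(\alpha V)$ is the index of $\fd-\alpha V$ on $\mathfrak X$, and $\cR_V^0$ lies in the kernel of this form. Write
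\[
 \cR_V=\cR^-\dotplus\cR_V^0\dotplus\cR^+,\qquad\cR=\cR_V\dotplus\cR',
\]
where $V$ is negative definite on $\cR^-$ and non-negative on $\cR^+$. We must show that $\cN(V)=\dim\cR^+$.

The map $a\mapsto V[a,\cdot]|_{\fQ}$ is injective on $\cR^+$. So there is a linear map $a\mapsto h_a\in\fQ$ with $V[a,h_a]=|a|^2$. For $a\in\cR^+\setminus\{0\}$ and small $\varepsilon>0$,
\begin{equation}\label{lower}
 (\fd-\alpha V)[a+\varepsilon h_a]\leqslant(-2\alpha\varepsilon+C\varepsilon^2)|a|^2<0 .
\end{equation}
Thus $\cN(V)\geqslant\dim\cR^+$.

For the opposite inequality it suffices to prove that, for small $\alpha$, we have $\fd\geqslant\alpha V$ on $\{f\in\mathfrak X:\pp f\in\cR^-+\cR'\}$. Suppose that $\fd[f_k]<\alpha_kV[f_k]$ with $\alpha_k\to0$ and $f_k$ in this space. By \eqref{key} we may normalise $\fd[f_k]+|\pp f_k|^2=1$, and $V_+[f_k]$ is then bounded. So $\fd[f_k]\to0$, and along a subsequence $\pp f_k\to a\in\cR^-+\cR'$ with $a\neq0$.

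By \eqref{key}, $U[f_k-a]\to0$ for every admissible $U$. We apply this to $V_+$ and to the truncations of $V_-$, and obtain
\[
 V_-[a]\leqslant\liminf V_-[f_k]\leqslant\lim V_+[f_k]=V_+[a]<\infty .
\]
Hence $a\in\cR_V$. This forces $a\in\cR^-$, in contradiction to $V[a]\geqslant0$.

Finally, if $V\geqslant0$ and $a\in\cR_V^0$, then $V[a]=0$, that is, $Va=0$.
\end{proof}

\paragraph{Two examples.} Let $n=1$, $\nu=\kappa=0$ and $A=(1,0)^\intercal$. The solutions with energy $-\lambda$ are $(\cos\lambda r,\sin\lambda r)^\intercal$. Integrating them against $\e^{-\lambda}$ and $\lambda\e^{-\lambda}$ over $\lambda>0$ shows that
\[
 g_1:=\frac{(1,r)^\intercal}{1+r^2}\quad\text{and}\quad g_2:=\frac{(1-r^2,2r)^\intercal}{(1+r^2)^2}\quad\text{are orthogonal to }\fQ .
\]

First let $V:=(1+r^2)^{-2}\left(\begin{smallmatrix}1-r^2&2r\\2r&0\end{smallmatrix}\right)$. Then $VA=g_2\neq0$, and yet $A\in\cR_V^0$. So $\cN(V)=0$.

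Next let $V:=\operatorname{diag}(\one_{(0,1)},-\omega)$ with $\omega:=\Lambda(\e+r)^{-1}\ln^{1+\varepsilon}(\e+r)$. Then $V_+$ is admissible, $V_+[A]=1$ and $V_-[A]=0$. The integral in \eqref{G} is $O(\ln^{2+\varepsilon}R)$. Suppose that $\cN(V)\geqslant1$. The preceding proof gives $f_k\in\fQ$ with $\limsup V_-[f_k]\leqslant1$ and $\int|f_k-A|^2(1+r^2)^{-1}\dd r\to0$. Since $\langle g_1,f_k\rangle=0$,
\[
 \frac{\pi^2}4=\lim_{k\to\infty}\Big|\int_0^\infty\frac{r\,(f_k)_2}{1+r^2}\dd r\Big|^2\leqslant\int_0^\infty\frac{r^2\dd r}{(1+r^2)^2\omega}=\frac{C_\varepsilon}\Lambda .
\]
This is false for large $\Lambda$, so $\cN(V)=0$ for such $\Lambda$.

\section{Proof of Theorem \ref{t:one}}

\begin{proof}[Proof of Theorem \ref{t:one}, part a)]
For scalar $U$, condition \eqref{G} follows from $U[A]<\infty$. The proof of \eqref{lower} used the admissibility of $V_+$ only through \eqref{G}. In view of Theorem \ref{t:virtual}, it therefore suffices to show that $A\in\cR_V^0$ implies $V=0$. So let $V|A|^2\in\mathsf L^1$ and $V[A,f]=0$ for all $f\in\fQ$. By Lemma \ref{l:approx}, also $V[A]=0$.

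\emph{Case $A=r^{-\beta}A_0$, $0<\beta<1/2$.} Testing with $\Psi(\cdot/s)A$ gives $\int V|A|^2\varphi(r/s)\dd r=0$ for all $s>0$, where $\varphi:=\langle A_0,\Psi A_0\rangle$. We differentiate in $s$ and pass to logarithmic variables. The result says that the integrable function $rV|A|^2$ is annihilated by convolution with an exponentially decaying kernel. The integral of this kernel is $\pm\varphi(0)\neq0$. Its Fourier transform is analytic, hence non-zero almost everywhere. Thus $V=0$.

\emph{Case $|A|\asymp1$.} Here $g:=VA\in\mathsf L^1$. In Lemma \ref{l:dec} we have $|w|^2\leqslant2\|w\|\|w'\|$ and $|Yc|\leqslant C\int|w|\dd r/r\leqslant C(\|w\|\|w/r\|)^{1/2}$. So $\|f\|_\infty^2\leqslant C\|f\|\|Df\|$. By duality, $\e^{-y|D|}$ maps $\mathsf L^1$ into $\mathsf L^2$ with norm at most $Cy^{-1/2}$. Put $F(\cdot,y):=\e^{-y|D|}g$. We claim that
\begin{equation}\label{small}
 \|F(\cdot,y)\|=o(y^{-1/2})\qquad\text{as }y\to0\text{ and as }y\to\infty .
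\end{equation}
Indeed, $g$ is an $\mathsf L^1$-limit of functions $g_k\in\mathsf C_0^\infty$ with $\int\langle A,g_k\rangle=0$. The solution of $du_k=g_k$ which vanishes near infinity is a multiple of $A$ near zero. So $g_k\in\ran D$, and $\|\e^{-y|D|}g_k\|=O((1+y)^{-1})$. This proves \eqref{small}.

By assumption $PF=0$. Hence the real function $F$ solves $\partial_yF=dF$ in the quadrant $r,y>0$. Write $F=\xi A+\zeta\omega JA$ with $\omega:=|A|^{-2}$. A direct computation gives $d(\omega JA)=qJA$ with a scalar $q=O(1/r)$. The equation becomes $\xi_y=-\omega\zeta_r$, $\omega\zeta_y=\xi_r+q\zeta$, and therefore
\[
 \mathcal L\zeta:=\operatorname{div}(\omega\nabla\zeta)-q\zeta_y=0 .
\]
As $y\to0$, $F$ tends to $g$ in the sense of distributions. So $\zeta=\langle JA,F\rangle$ tends to $\langle JA,VA\rangle=0$. By boundary regularity for the Dirichlet problem \cite{LM}, $\zeta$ is smooth up to $\{y=0,\ r>0\}$ and vanishes there. As $r\to0$, the boundary condition gives $\zeta\to0$, and $\zeta_r=-\xi_y/\omega$ stays bounded. Both hold locally uniformly in $y>0$.

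The function $h(r):=\int_0^r|A|^2\asymp r$ satisfies $\mathcal L^*h=0$. Put $\varrho:=\sqrt{r^2+y^2}$. Let $\eta$ be a standard radial cut-off, equal to one for $2/R<\varrho<R$ and supported in $1/R<\varrho<2R$. Then $|\mathcal L^*(h\eta)|\leqslant C/\varrho$, and $\mathcal L^*(h\eta)$ is supported in the two transition annuli.

Let $\Theta(s):=\sqrt{1+s^2}-1\leqslant|s|$. Since $\Theta(0)=\Theta'(0)=0$, Green's formula has no boundary terms, and
\[
 \iint h\eta\,\omega\,\Theta''(\zeta)|\nabla\zeta|^2=\iint\Theta(\zeta)\,\mathcal L^*(h\eta).
\]
By \eqref{small}, $\iint_{\varrho<s}|\zeta|\leqslant Cs^{1/2}\int_0^s\|F(\cdot,y)\|\dd y=o(s)$ as $s\to0$ and as $s\to\infty$. So the right hand side tends to zero as $R\to\infty$. Hence $\zeta=0$, and $\xi$ is constant. Since $A\notin\mathsf L^2$, we get $F=0$ and $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}, part b)]
By Theorem \ref{t:virtual} there is exactly one negative eigenvalue for small $\alpha$. It is determined by
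\[
 \alpha^{-1}=\sup_{f\in\fQ\setminus\{0\}}\frac{V[f]}{\fd[f]+\tau_\alpha\|f\|^2}.
\]
Here $\pp f=l(f)A$ with $l(f):=\int_0^1\langle A,f\rangle\big/\int_0^1|A|^2$. By \eqref{key},
\[
 V[f]=|l(f)|^2V[A]+O\big(|l(f)|\,\fd[f]^{1/2}+\fd[f]\big).
\]
Hence $\alpha^{-1}=V[A]\,g(\tau_\alpha)+O\big(1+g(\tau_\alpha)^{1/2}\big)$, where
\[
 g(\tau):=\sup_{f\in\fQ\setminus\{0\}}\frac{|l(f)|^2}{\fd[f]+\tau\|f\|^2}=\int_0^\infty\frac{|l(\Phi_\lambda)|^2\fm(\lambda)}{\lambda+\tau}\dd\lambda .
\]
In particular, $\tau_\alpha\to0$. The numerator of the integrand is integrable, and $l(\Phi_\lambda)\to1$ as $\lambda\to0$. Therefore, as $\tau\to0$, we have $g(\tau)\sim\overline\fm\ln(1/\tau)$ for $\re\beta=0$, and $g(\tau)\sim\pi\fm(1)\tau^{-2\beta}/\sin2\pi\beta$ for $0<\beta<1/2$.
\end{proof}

\section{Proof of Theorem \ref{t:CLR}}

Since $N(V)\leqslant N(V_+)$, we may assume $V\geqslant0$. We estimate the two terms in the upper bound of Theorem \ref{t:two-sided}.

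Let $\mathsf M(x):=x\ln(\e+x)$. On the circle, the $k$th singular value ($k\geqslant1$) of $(1-\Delta)^{-1/4}u(1-\Delta)^{-1/4}$ is at most $C\|u\|_{\mathsf M}/k$, where $\|\cdot\|_{\mathsf M}$ is the Luxemburg norm. This is \cite[Theorem 1.1]{SZ}, which extends \cite{Sol}. Localising test functions to unit intervals in $t=\ln r$, we obtain
\[
 N_{1/2}(v)\leqslant\sum_j\lfloor CB_j\rfloor,\qquad B_j:=\|\tilde v\one_{(j,j+1)}\|_{\mathsf M},\quad\tilde v(t):=\e^tv(\e^t).
\]
We have $\lfloor CB_j\rfloor\leqslant(CB_j)^q\leqslant C_q\int_j^{j+1}\tilde v^q\dd t$. Also $\lfloor CB_j\rfloor\leqslant\int_j^{j+1}\mathsf M(C\tilde v)\dd t$, because the modular dominates the norm whenever the norm is at least one. So $N_{1/2}(Cv)$ is bounded by the integrals in \eqref{CLRq} and \eqref{CLR1}.

For $N_L$ we use Lemma \ref{l:string} and $\lfloor x\rfloor\leqslant x^q$, where now $q\geqslant1$. If $I=(0,1)$ and $a$ is unbounded on $I$, then $\rho_a\asymp1$. In this case $\sum_k\gamma_{I,a,k}^q\leqslant C\,\Gamma(V)^q$.

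In all other cases Lemma \ref{l:basis} shows that $\ell_a:=\rho_a|a|^2\leqslant C\ell$ on $I$. Since $|(\ln\rho_a)'|=(r\ell_a)^{-1}$, the set $I_k$ over which $\gamma_{I,a,k}$ is integrated has measure at most one with respect to $(r\ell_a)^{-1}\dd r$. H\"older's inequality gives
\[
 \gamma_{I,a,k}^q\leqslant\Big(\int_{I_k}\ell_av\dd r\Big)^q\leqslant\int_{I_k}v^qr^{q-1}\ell_a^{2q-1}\dd r .
\]
Summation yields
\begin{equation}\label{NLq}
 N_L(V)\leqslant\dim\cR+C\int_0^\infty v^qr^{q-1}\ell^{2q-1}\dd r+C\,\Gamma(V)^q,\qquad q\geqslant1,
\end{equation}
and both estimates follow.

For the optimality statements, consider first the scalar potential $(r-1)^{-1}|\ln(r-1)|^{\varepsilon-2}\one_{(1,3/2)}$ with $0<\varepsilon<1$. It violates \eqref{K} on the intervals $(1,1+\delta)$, $\delta\to0$. So $N(V)=\infty$, since the proof that \eqref{K} is necessary did not use Hypothesis H. However, $\int v\ln^p(1+rv)\dd r<\infty$ for $0\leqslant p<1-\varepsilon$.

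Next let $n=1$ and $\re\beta=0$. The bounded scalar potential $r^{-1}(\ln r)^{-2}\ln\ln r\,\one_{(3,\infty)}$ violates \eqref{M}, so again $N(V)=\infty$. For this potential the right hand sides of \eqref{CLRq} and \eqref{CLR1} become finite if the power of $\ell$ is lowered. \qed

\section{Proof of Theorem \ref{t:higher}}

Let $\mathbf D_0$ be the free Dirac operator, with positive projector $P_0$ and $\fd_0[f]:=\|(-\Delta)^{1/4}f\|^2$. The symbols $P$ and $\fd$ now refer to $\mathbf D$.

Hardy's inequality gives $\|d^{0,\kappa}g\|\geqslant(|\kappa|-1/2)\|g/r\|$ for $g\in\mathsf C_0^\infty$. By the Heinz-Kato inequality, on the high channels
\begin{equation}\label{high}
 (1-\delta)\fd_0\leqslant\fd\leqslant(1+\delta)\fd_0,\qquad\frac{|\nu|}{|x|}\leqslant\delta|\mathbf D_0|,\qquad\delta:=\max_{i>n}\frac{|\nu|}{|\kappa_i|-1/2}\leqslant\frac12 .
\end{equation}
We apply Lemma \ref{l:dec} to the low channels, and then \eqref{easy} with $\nu=0$. This shows that every $f\in\fD(|\mathbf D|^{1/2})$ can be written as
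\begin{equation}\label{dec m}
 f=Yc+u,\qquad\fs[c]+\fd_0[u]\leqslant C\fd[f].
\end{equation}
For $Q\geqslant0$ we also have
\begin{equation}\label{compress}
 \tr V_Q(r)\leqslant C\int_{|\omega|=1}\tr Q(r\omega)\dd\omega .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:higher}, part 1]
By the Kerman-Sawyer theorem for the kernel $|x|^{1/2-m}$, condition \eqref{Km} is equivalent to $Q\leqslant C\fd_0$. So for admissible $Q$ the analogue of \eqref{key} follows from \eqref{dec m} and Lemma \ref{l:string}. Moreover, \eqref{Km} and \eqref{compress} show that the masses $\mu_j$ of $\tr V_Q$ are bounded, so $V_Q$ satisfies \eqref{G}. The functions in Lemma \ref{l:approx} lie in the low channels. Hence the proofs of parts II and III, and of the sufficiency in part I, apply without change.

For the necessity let $Q\geqslant0$ and $\cN(Q)<\infty$. Restricting to the low channels, we see that $V_Q$ is admissible, and this holds for every permitted choice of $n$. It remains to prove $Q\leqslant C\fd_0$. We take $n$ large, so that $\delta$ is small.

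For $\mathbf D_0$ every $a\in L\setminus\{0\}$ behaves like a positive power of $r$ at both ends. Thus for $\mathbf D_0$ we have $\cR=\{0\}$, and \eqref{K} implies \eqref{M}. By \eqref{key} for $\mathbf D_0$, we get $Q\leqslant C_n\fd_0$ on the low channels.

On the high channels, $(*)$ and \eqref{high} give $Q[Pf]\leqslant C_n\fd_0[f]$. If in addition $f\in\ran P_0$, then \eqref{high} gives
\[
 \fd_0[(1-P)f]\leqslant2\fd[(1-P)f]=\fd[f]-\langle f,\mathbf Df\rangle\leqslant2\delta\,\fd_0[f].
\]
Let $W\leqslant Q$ be a bounded, compactly supported truncation. Let $\lambda<\infty$ be the best constant in $W\leqslant\lambda\fd_0$, and let $\lambda_+$ be the best constant on $\ran P_0$. The three estimates above yield
\begin{equation}\label{absorb}
 \lambda_+\leqslant C_n+6\delta\lambda .
\end{equation}

We claim that $\lambda\leqslant C\lambda_+$, with $C$ depending only on $m$. By duality, $\||\mathbf D_0|^{-1/2}P_0W^{1/2}g\|^2\leqslant\lambda_+\|g\|^2$. We apply this to the columns of $\one_BW^{1/2}$. With $X$ denoting the Fourier transform of $\one_BW$, we get
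\[
 \int|\xi|^{-1}\|P_0(\xi)X(\xi)\|_{\mathrm{HS}}^2\dd\xi\leqslant\lambda_+\int_B\tr W\dd x .
\]
Since $P_0(-\xi)=1-P_0(\xi)$ and $X(-\xi)=X(\xi)^*$, we have
\[
 \tr X(\xi)=\tr\big(P_0(\xi)X(\xi)\big)+\overline{\tr\big(P_0(-\xi)X(-\xi)\big)} .
\]
Hence $\int|\xi|^{-1}|\tr X|^2\dd\xi\leqslant C\lambda_+\int_B\tr W\dd x$. This is \eqref{Km} for $W$ with the constant $C\lambda_+$, and the Kerman-Sawyer theorem proves the claim.

For small $\delta$, inequality \eqref{absorb} now bounds $\lambda$ independently of $W$. Monotone convergence gives $Q\leqslant C\fd_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:higher}, parts 2 and 3]
By \eqref{dec m} and the CLR inequality for $(-\Delta)^{1/2}$ in $\R^m$ \cite{Dau},
\[
 N(Q)\leqslant C\int_{\R^m}(\tr Q_+)^m\dd x+N_L(CV_{Q_+}).
\]
Part 2 follows from \eqref{NLq} with $q=m$, \eqref{compress} and H\"older's inequality.

A channel with $|\kappa_i|<|\nu|$ has two independent zero modes which are bounded at infinity. Every other channel has at least one. So within the $2n$-dimensional space of all zero modes, those bounded at infinity form a subspace of dimension at least $n+\#\{i:|\kappa_i|<|\nu|\}$. Its intersection with the $n$-dimensional space $L$ is $\cR$, and part 3 follows.
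\end{proof}

\end{document}
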